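\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Extreme events without a Shilnikov loop in the ensemble of FitzHugh-Nagumo elements with electrical and memristor-based couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study long interspike intervals in the ensemble of two identical FitzHugh-Nagumo elements with chemical, electrical and memristor-based couplings. On numerical grounds, Korotkov, Kazakov and Levanova attributed these intervals to a spiral attractor containing a saddle-focus with a homoclinic orbit. We prove that no such orbit exists for any electrical or memristor-based coupling. The reported critical coupling agrees with an Andronov-Hopf threshold $k_H=0.0968597\ldots$, and we find the memristor parameter at which this bifurcation ceases to be subcritical. In the subcritical case, up to and including the threshold, bounded non-synchronous orbits eventually keep a uniform distance from the equilibrium and spend a bounded time in each passage near it. We then prove that the extreme events do exist, on the other side of the threshold. For a small time-scale ratio $\epsilon$ and $e^{-c_1/\epsilon}\le k_1-k_H\le e^{-c_2/\sqrt\epsilon}$, every sequence of sufficiently long interspike intervals, bounded or not, is realized by an orbit up to a relative error $\sqrt\epsilon$.
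\end{abstract}

\section{Introduction}

A neuron carries information in the timing of its spikes, and this timing depends on how it is connected to other cells. Chemical synapses act in one direction and have a threshold. Electrical synapses act in both directions and tend to equalize the membrane potentials. A memristor gives an electrical connection a memory of past signals \cite{Chua}. Strong couplings of the last two kinds favour synchronization, which has been proved for several memristive networks, see e.g. \cite{YouTu}.

At moderate coupling, ensembles of excitable elements can produce rare and large deviations from their usual activity. Such extreme events were found numerically for non-identical FitzHugh-Nagumo elements \cite{Ansmann,Karnatak} and for elements with delayed couplings \cite{Saha}. Korotkov, Kazakov and Levanova \cite{KKL} considered two identical elements with all three couplings, using the chemical synapse of \cite{KKLO}. They observed chaotic, almost in-phase spiking whose interspike intervals grow sharply as the electrical coupling approaches $k_1\approx0.097$. They explained this by a Shilnikov bifurcation \cite{Shil}: the attractor would contain a saddle-focus with its homoclinic orbit, and passages near the saddle-focus would give arbitrarily long intervals.

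Long intervals can also come from a subcritical Andronov-Hopf bifurcation combined with a global return. This idea is due to Guckenheimer, Harris-Warrick, Peck and Willms \cite{GHPW}, and was analysed asymptotically in \cite{GW}, where the return is a hypothesis; see also \cite{HK}. For symmetric pairs of slow-fast oscillators, Kristiansen and Pedersen \cite{KP} explained small oscillations between spikes by a cusp of the critical manifold. Related mechanisms are studied in \cite{GLR,VoWang}. We know of no rigorous result on the extreme events in the model of \cite{KKL}.

Our aim is to determine where these events occur. We first show that the homoclinic orbit is forbidden by the invariance of the synchronization plane (Theorem~\ref{t1}). We then identify the critical coupling and prove that, up to it, the equilibrium causes no unbounded delays in established regimes (Theorem~\ref{t2}). This covers the parameter values of \cite{KKL}.

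Finally, we prove that recurrent spiking with unbounded interspike intervals exists just beyond the threshold (Theorem~\ref{t3}). Here the chemical coupling is again that of \cite{KKL}, the time-scale ratio is sufficiently small, and the global return is derived from the equations. All decimal numbers that we compute are values of explicit elementary expressions. No numerical integration is used.

\section{The model}

Put $f(x)=x-x^3/3$. The ensemble is described by
\begin{equation}\label{sys}
\begin{cases}
\epsilon\dot x_i=f(x_i)-y_i+J(x_j,y_j)+\rho\,(x_j-x_i),\\
\dot y_i=x_i-a,
\end{cases}
\qquad \{i,j\}=\{1,2\}.
\end{equation}
The memductance is $\rho=k_1+k_2z^2$, where $\dot z=x_1-x_2$. Since $z-y_1+y_2$ is a first integral, we fix its level $C$ and put $z=y_1-y_2+C$. The chemical coupling depends on the polar angle $\phi$ of the point $(x,y)$:
\[
J(x,y)=I(\phi)=\frac{g}{1+e^{k(\cos(\delta/2)-\cos(\phi-\alpha-\delta/2))}}.
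\]
As in \cite{KKL}, we fix $a=-1.01$, $g=0.1$ and $k=50$.

The angle is undefined at the origin. We therefore replace $J$, inside a disc of any radius $r_0\le1/2$ about the origin, by any smooth function with values in $[0,g]$. A homoclinic orbit or a compact invariant set of the unmodified equations avoids the origin, so it is unaffected when $r_0$ is small.

\subsection{Invariant plane and equilibrium}

We use the coordinates $x_{1,2}=x\pm u$, $y_{1,2}=y\pm v$. The plane $\Pi:u=v=0$ is invariant for all parameter values. On it,
\begin{equation}\label{plane}
\epsilon\dot x=H(x,y):=f(x)-y+J(x,y),\qquad \dot y=x-a .
\end{equation}
Orbits outside $\Pi$ are called non-synchronous. We write $\kappa=k_1+k_2C^2$ for the value of $\rho$ on $\Pi$.

\begin{theorem}\label{t1}
For all $\epsilon>0$, $\alpha$, $\delta$, $k_1$, $k_2$ and $C$, system \eqref{sys} has a unique equilibrium $O$, and $O\in\Pi$. If $O$ is hyperbolic, it has no homoclinic orbit.
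\end{theorem}

\begin{proof}
At an equilibrium $x_i=a$ and $y_i=f(a)+J(a,y_j)$, so $y_i\in[f(a),f(a)+g]$. On this interval
\[
|J_y(a,y)|\le\frac{gk}{4}\,\frac{|a|}{a^2+y^2}<0.95 .
\]
By the contraction principle the solution is unique and $y_1=y_2=y_*$. With derivatives taken at $(a,y_*)$, put
\[
p=a^2-1-J_x,\quad q=1-J_y,\quad G=1+J_y,\quad k_H=\tfrac12(1-a^2-J_x).
\]
The linearization splits into a block tangent to $\Pi$ and a transversal block. Their characteristic equations are
\begin{equation}\label{char}
\epsilon\lambda^2+p\lambda+q=0,\qquad \epsilon\lambda^2+2(\kappa-k_H)\lambda+G=0 .
\end{equation}
Since $q,G>0$, each block of a hyperbolic $O$ is a sink or a source.

If both blocks have the same type, there is no homoclinic orbit. Otherwise one of $W^s(O)$, $W^u(O)$ is an open subset of $\Pi$, so a homoclinic orbit would lie in $\Pi$. This is impossible, because within $\Pi$ the point $O$ is a sink or a source.
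\end{proof}

\section{Effects of the couplings up to the threshold}

From now on $\alpha=160^\circ$ and $\delta=50^\circ$. These are the values at which the spiral attractor was reported.

\subsection{Electrical coupling: the position of the threshold}

The equation $H(a,y_*)=0$ gives $y_*=-0.6367552$ and $J_*:=J(a,y_*)=0.0298111$. At this point, with $\phi$ in radians, $I'=-0.478696$, $I''=3.49169$ and $I'''=90.259$. The chain rule yields
\begin{gather*}
J_x=-0.2138195,\quad J_y=0.339153,\quad J_{xx}=0.39367,\quad J_{xy}=-0.96021,\\
J_{yy}=2.05569,\quad J_{xxx}=10.446,\quad J_{xyy}=21.305 .
\end{gather*}
Thus $p=0.23392$, $q=0.66085$, $G=1.33915$ and
\[
k_H=0.0968597\ldots
\]
So $O$ is a sink within $\Pi$. For $\epsilon=0.01$ and $0\le\kappa<k_H$ it is a saddle-focus, and at $\kappa=k_H$ its complex eigenvalues cross the imaginary axis.

The attractor called homoclinic in \cite{KKL} was computed at $k_1=0.096858$, less than $2\cdot10^{-6}$ below $k_H$. By \eqref{char}, the linear escape time from $O$ is $\epsilon/(k_H-\kappa)$, which is about $6\cdot10^3$ there. Long intervals at this value therefore need no homoclinic orbit.

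\subsection{Memristor-based coupling: the type of the bifurcation}

Put $\omega=\sqrt{G/\epsilon}$ and $m_\pm=-2a\pm J_{xx}$. Define real numbers $Y_m,Y_c,Y_s,L$ by
\begin{gather*}
Y_m=\frac{m_++J_{yy}/\omega^2}{4q},\qquad
Y_c-iY_s=\frac{m_+-J_{yy}/\omega^2-2iJ_{xy}/\omega}{4(q-4G+2i\omega p)},\\
L=\Big(\frac{m_-\omega}{2}-\frac{J_{yy}}{4\omega}\Big)Y_s-J_{xy}\Big(\frac{Y_m}{2}-\frac{Y_c}{4}\Big)-\frac{2+J_{xxx}}{16}-\frac{J_{xyy}}{16\omega^2}.
\end{gather*}

\begin{proposition}\label{hopf}
For every $C$, the Andronov-Hopf bifurcation at $\kappa=k_H$ is subcritical if $k_2<k_2^*:=\omega^2L$ and supercritical if $k_2>k_2^*$.
\end{proposition}

\begin{proof}
Let $X=x-a$ and $Y=y-y_*$. Then $\dot Y=X$, $\dot v=u$ and
\begin{equation}\label{taylor}
\begin{aligned}
\epsilon\dot X={}&-pX-qY+\tfrac12(m_+u^2+2J_{xy}uv+J_{yy}v^2)+\ldots,\\
\epsilon\dot u={}&-2(\kappa-k_H)u-Gv+(m_-X-J_{xy}Y)u-(J_{xy}X+J_{yy}Y)v\\
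&-8k_2Cuv-\tfrac16(2+J_{xxx})u^3-(\tfrac12J_{xyy}+8k_2)uv^2\\
&-\tfrac12J_{xxy}u^2v-\tfrac16J_{yyy}v^3+\ldots
\end{aligned}
\end{equation}
On the center manifold $X$ and $Y$ are of second order in $(u,v)$, and the omitted terms do not affect the first Lyapunov coefficient. The term $8k_2Cuv$ contributes the same amount as in the equation $\epsilon\ddot v+8k_2Cv\dot v+Gv=0$. This equation is reversible and has a center, so the contribution is zero.

Substitute $u=A\cos\omega t$ and $v=(A/\omega)\sin\omega t$. The first equation has the periodic response
\[
Y=A^2(Y_m+Y_c\cos2\omega t+Y_s\sin2\omega t),\qquad X=\dot Y .
\]
Multiply the second equation by $u$ and average, using $\epsilon u^2+Gv^2=\epsilon A^2$. This gives the normal form
\[
\epsilon\dot A=(k_H-\kappa)A+(L-k_2/\omega^2)A^3+\ldots,
\]
and the statement follows.
\end{proof}

For $\epsilon=0.01$ we have $\omega^2=133.92$, $Y_m=0.9189$, $Y_c=-0.05044$, $Y_s=0.06699$ and $L=0.2929$. Hence
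\[
k_2^*\approx39.2 .
\]
This is consistent with \cite{KKL}, where, at a nearby value of $k_1$, the regime was seen to change between $k_2=36$ and $k_2=41$. As $\epsilon\to0$, we have $L\to0.709$ and $k_2^*\to\infty$.

\subsection{Absence of extreme events at the saddle-focus}

An attractor could in principle contain $O$ even without a homoclinic orbit. To exclude this, we need the global dynamics on $\Pi$. Below $\sigma=J/g$ and $r^2=x^2+y^2$.

\begin{lemma}\label{lplane}
Let $0<\epsilon\le0.01$. Every forward-bounded orbit in $\Pi$ tends to $O$, and $O$ is the only orbit in $\Pi$ that is bounded for all $t\in\mathbb R$.
\end{lemma}

\begin{proof}
Since $O$ is a sink and the only equilibrium, by the Poincar\'e-Bendixson theorem it suffices to exclude cycles. A cycle surrounds $O$, so it meets the half-line $X=0$, $Y>0$, on which $H<0$. It thus enters the wedge $X<0$, $X+10Y>0$, where $y$ decreases. We show that it cannot leave this wedge.

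On the other side of the wedge, $X=-d$ and $Y=d/10$ with $d>0$. Here
\[
H=0.0201d+1.01d^2+d^3/3-d/10+J-J_*,\qquad \dot X+10\dot Y=H/\epsilon-10d .
\]
So it is enough to check that $J-J_*>0.18d-1.01d^2$. The right-hand side is below $0.0081$, and is negative for $d>0.18$.

Along the ray, $\phi$ decreases from $212.2^\circ$ towards $174.3^\circ$. Hence $J>J_*$, and $J$ increases for $d\le0.18$. For $d\le0.05$ its derivative along the ray is
\[
gk\,\sigma(1-\sigma)\sin(\phi-185^\circ)\,\frac{|y|+|x|/10}{r^2}>5\cdot0.209\cdot0.43\cdot0.48>0.2 .
\]
Thus $J-J_*\ge\min(0.2d,0.01)$ for $d\le0.18$, as required.
\end{proof}

\begin{theorem}\label{t2}
Let $0<\epsilon\le0.01$. Let $\mathcal P$ be a compact set of parameters $(k_1,k_2,C)$ on which $\kappa\le k_H$, with $k_2<k_2^*$ wherever $\kappa=k_H$. For every $R$ there exist a ball $\mathcal B$ centered at $O$ and numbers $d_0,T>0$ with the following property. For any parameter in $\mathcal P$, every non-synchronous orbit whose norm is at most $R$ for $t\ge0$ satisfies, after a transient:
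\begin{enumerate}
\item[(a)] no visit to $\mathcal B$ lasts longer than $T$;
\item[(b)] the distance to $\Pi$ is at least $d_0$.
\end{enumerate}
In particular, $O$ is not in the $\omega$-limit set of any bounded non-synchronous orbit.
\end{theorem}

\begin{proof}
We use the Butler-McGehee argument from persistence theory \cite{FW}. First choose a closed ball $\mathcal B$ such that every orbit staying in $\mathcal B$ for all $t\ge0$ lies in $\Pi$.

Near a parameter with $\kappa<k_H$, this is possible by the stable manifold theorem. Near a parameter with $\kappa=k_H$, Proposition~\ref{hopf} shows that the amplitude grows on the center manifold whenever $\kappa\le k_H$. An orbit staying near $O$ then lies on the two-dimensional strong stable manifold, which locally coincides with $\Pi$. By compactness, one ball serves for all of $\mathcal P$.

Suppose (a) fails for every $T$. A non-synchronous orbit leaves $\mathcal B$ at arbitrarily late times. So there are parameters and orbits that enter $\mathcal B$ at times $t_n\ge n$ and stay there for a time longer than $n$. Shift time by $t_n$ and pass to a convergent subsequence. The limit is an orbit bounded on $\mathbb R$ that starts on $\partial\mathcal B$ and stays in $\mathcal B$ for $t\ge0$. It lies in $\Pi$ and differs from $O$, contrary to Lemma~\ref{lplane}.

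Suppose (b) fails for every $d_0$. Then arbitrarily late points of such orbits converge to a point of $\Pi$ with a bounded forward orbit. That orbit tends to $O$. By continuous dependence, the approximating orbits make late visits to $\mathcal B$ longer than $T$, contrary to (a).
\end{proof}

The bound $T$ stays finite as $\kappa\uparrow k_H$, although the linear escape time diverges.

\section{Extreme events beyond the threshold}

We now turn to $\kappa>k_H$, where $O$ is stable. A spike of the $i$-th element is an upward crossing of the level $x_i=0$.

\begin{theorem}\label{t3}
Let $C=0$ and fix $k_2\ge0$. There are $c_1,c_2>0$ such that the following holds for all sufficiently small $\epsilon$ and all $k_1$ with
\begin{equation}\label{window}
e^{-c_1/\epsilon}\le k_1-k_H\le e^{-c_2/\sqrt\epsilon}.
\end{equation}
For every sequence $T_1,T_2,\ldots\ge e^{c_2/\sqrt\epsilon}$ there is a forward-bounded orbit of \eqref{sys} on which both elements spike infinitely often, and the $n$-th interspike interval of each element differs from $T_n$ by at most $\sqrt\epsilon\,T_n$. These orbits stay at a distance from $O$ that is bounded below independently of the sequence.
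\end{theorem}

Unbounded sequences give recurrent extreme events at a fixed value of the coupling. In the proof, $c$ and $K$ denote positive constants independent of $\epsilon$, which may change from line to line. We put $\nu=2(k_1-k_H)$.

\subsection{The spike in the singular limit}

Freeze $y_1=y_2=y_*$ and $k_1=k_H$, and put $\xi_i=x_i-a$. In the time $t/\epsilon$ the fast subsystem is
\begin{equation}\label{fast}
\xi_1'=P(\xi_1)+Q(\xi_2),\qquad \xi_2'=P(\xi_2)+Q(\xi_1),
\end{equation}
where, with $j(\xi)=J(a+\xi,y_*)-J_*$,
\[
P(\xi)=-\tfrac p2\xi+1.01\xi^2-\tfrac13\xi^3,\qquad Q(\xi)=k_H\xi+j(\xi)=-\tfrac p2\xi+\xi^2h(\xi).
\]
The last equality defines $h$. By \eqref{taylor}, the origin has a center manifold $X=m_+u^2/(2p)+\ldots$, on which
\[
u'=\gamma u^3+\ldots,\qquad \gamma=\frac{m_+m_-}{2p}-\frac{2+J_{xxx}}{6}=6.316 .
\]
So the origin is a topological saddle whose stable set lies on the diagonal.

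\begin{lemma}\label{lfast}
The unstable separatrix of \eqref{fast} with $u>0$ tends to a sink on the diagonal, with $x_1=x_2\approx1.99$. Each $x_i$ crosses zero once, transversally.
\end{lemma}

\begin{proof}
\emph{Bounds on $j$.} Write $J_x=-g\sigma(1-\sigma)\zeta$, where $\zeta=k\sin(\phi-185^\circ)|y|/r^2$, and put $\varpi=\zeta_x/\zeta$. On the line $y=y_*$, with $\psi=\phi-180^\circ$,
\[
\zeta=\frac{k\sin^2\psi\,\sin(\psi-5^\circ)}{|y_*|},\qquad
\varpi=\frac{\sin^2\psi\,\cot(\psi-5^\circ)+\sin2\psi}{|y_*|}.
\]
For $-1/8\le\xi\le0.26$ we have $29^\circ<\psi<41^\circ$. There $\sigma$ decreases, while $\zeta$ and $\varpi$ increase. Their values are
\[
\begin{array}{c|ccccc}
\xi&-1/8&0&0.05&1/8&0.26\\ \hline
\sigma&0.5640&0.2981&0.1982&0.0880&0.0107\\
\zeta&7.73&10.22&11.47&13.69&19.02\\
\varpi&2.17&2.29&2.33&2.39&2.48
\end{array}
\]
Put $\ell=1-2\sigma$. Since $\zeta_{xx}>0$,
\[
j''=\tfrac g4(1-\ell^2)\zeta(\ell\zeta-\varpi),\qquad
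j'''\le\tfrac g4(1-\ell^2)\zeta\big(\tfrac12(1-3\ell^2)\zeta^2+3\ell\zeta\varpi\big).
\]
The table gives $j''>0$ on $[0,0.26]$ and $-1<j''<0.51$ on $[-1/8,0]$. It also gives $j'''<16$ on $[-1/8,1/8]$, by three cases:
\begin{itemize}
\item for $\xi\le0$ the bound is below $15.4$;
\item for $\ell\ge1/\sqrt3$ the first term is non-positive, and the bound is below $13$;
\item otherwise $0<\xi<0.05$ and $\ell>0.403$, and the bound is below $15.9$.
\end{itemize}
As $h(\xi)=\int_0^1(1-\tau)j''(\tau\xi)\,d\tau$, for $0\le d_1,d_2\le1/8$ we obtain
\begin{equation}\label{hb}
h(d_1)\ge0,\quad -\tfrac12<h(-d_2)<0.26,\quad h(d_1)-h(-d_2)\le\tfrac{8}{3}(d_1+d_2).
\end{equation}
Further, $Q<0$ on $(0,0.26]$, by convexity and $Q(0.26)<0$. Also $Q\ge0$ on $[-0.26,0]$. Indeed, $-j'>0.16>k_H$ on $[-1/8,0]$, and $j\ge j(-1/8)>0.026>0.26k_H$ on $[-0.26,-1/8]$.

\emph{Leaving the origin.} The separatrix starts in the triangle $0\le-\xi_2\le\xi_1\le0.26$. On the side $\xi_2=0$ the field points inwards, because $Q(\xi_1)<0$. On the side $\xi_1=-\xi_2=d$,
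\[
(\xi_1+\xi_2)'=2.02d^2+j(d)+j(-d)>0 .
\]
For $d\le1/8$ this follows from \eqref{hb}. For larger $d$ it follows from $j(d)>-0.03$ and $j(-d)>0.026$.

Suppose the triangle contains an equilibrium $(d_1,-d_2)\ne0$. Then $P(d_1)=-Q(-d_2)\le0$, so $d_2\le d_1<1/8$. The sum and the difference of the equilibrium equations read
\begin{gather*}
p(d_1-d_2)=d_1^2\big(1.01+h(d_1)-\tfrac{d_1}3\big)+d_2^2\big(1.01+h(-d_2)+\tfrac{d_2}3\big),\\
(d_1^2-d_2^2)\big(1.01-h(-d_2)+\tfrac{d_2}3\big)=d_1^2\big(h(d_1)-h(-d_2)+\tfrac{d_1+d_2}3\big).
\end{gather*}
By \eqref{hb}, the first gives $d_1-d_2>4.1d_1^2$ and the second gives $d_1-d_2\le4d_1^2$, a contradiction. No other orbit in the triangle tends to the origin. By the Poincar\'e-Bendixson theorem, the separatrix leaves through the side $\xi_1=0.26$.

\emph{Reaching the sink.} We have $Q>-0.03$ on $[-0.26,\infty)$, $P(-0.26)>0.03$, and $P>0.031$ on $[0.26,2.7]$. Hence $\xi_2$ stays above $-0.26$, and $\xi_1$ increases beyond $2.7$. After that $Q(\xi_1)>0.23$, while $P(\xi_2)>-0.004$ for $\xi_2\le2.7$. So $\xi_2$ also increases beyond $2.7$. In the invariant quadrant $\xi_1,\xi_2\ge2.7$ we have $P'<-1.9$ and $|Q'|<0.1$. The flow is contracting there, and the orbit tends to the unique equilibrium in the quadrant. The crossings at $\xi_i=1.01$ are unique and transversal, because $P(1.01)>0.03$.
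\end{proof}

For $x\ge0$ and $r\ge1/2$, the function $J$ and its first two derivatives are smaller than $10^{-12}$. So the singular orbit of \eqref{plane} from this sink climbs the right branch of $H=0$ to a non-degenerate fold near $(1,2/3)$. It then jumps to the left, since $H<0$ between $x=a$ and the fold. It lands near $x=-2$ and descends the left branch to $O$. The transversal damping along this orbit is
\[
D(x,y)=x^2-1+2k_H+J_x(x,y).
\]
It is positive on the part with $x\ge0.95$. The next lemma treats the left branch.

\begin{lemma}\label{lleft}
At all points with $H=0$ and $x<a$, we have $H_x<0$ and $D>0$.
\end{lemma}

\begin{proof}
For $x\le-1.25$ both claims follow from $|J_x|\le gk/(8|x|)\le0.5<x^2-1$.

Now let $x=a-d>-1.25$. This part of the curve lies in $y_*<y<-0.498$. There $J_x<0$, $0<J_y<1$ and $\zeta\le\zeta_*$, where the star marks values at $O$. So $H_x<0$. Since $D=0$ at $O$,
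\[
D\ge2.02d-g\zeta_*\big(\sigma(1-\sigma)-\sigma_*(1-\sigma_*)\big).
\]
The subtracted term is less than $0.042$, which settles $d\ge0.021$. By concavity it is also at most $4.13(J-J_*)$.

For $d\le0.021$, consider the line $y=y_*+0.55d$. The derivative of $J$ along it is at most
\[
\frac{gk}4\sin(\phi_*-185^\circ)\,\frac{|y_*|+0.55|a|}{r_*^2}<0.479 .
\]
Hence $H<(0.042-0.55+0.479)d<0$ on the line. The curve therefore lies below the line, and $J-J_*<0.479d$ on it. As $4.13\cdot0.479<2.02$, we get $D>0$.
\end{proof}

\subsection{Subthreshold oscillations}

Regard $\epsilon$ and $\nu$ as additional variables. In the time $t/\epsilon$, the only non-zero eigenvalue at $O$ for $\epsilon=\nu=0$ is $-p$. We apply the reduction theorem \cite[Ch.~5]{SSTC}. For any finite smoothness, it provides a center manifold and an invariant foliation transversal to it, in a neighbourhood independent of $\epsilon$. The leaves are contracted at a rate $c/\epsilon$, and the projection along them maps orbits to orbits.

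Both objects can be chosen symmetric under $(u,v)\mapsto(-u,-v)$. At a distance $\chi$ from the manifold, the projection then changes $(u,v)$ by $O(\chi)(|u|+|v|)$. Near $O$ we work with the projected orbit. By \eqref{taylor}, it satisfies $\dot v=u$ and
\begin{equation}\label{red}
\dot Y=-\frac qpY+\frac{m_+}{2p}u^2+\ldots,\qquad \epsilon\dot u=-\nu u-Gv-bYu+\gamma u^3+\ldots,
\end{equation}
where $b=m_-q/p+J_{xy}=3.634$.

Give $u,Y,\nu,v,\epsilon$ the weights $1,2,2,3,4$. In the first equation, the omitted terms are even in $(u,v)$, vanish at $O$ and have weight at least $4$. In the second, they are odd in $(u,v)$, nonlinear in $(Y,u,v)$ and have weight at least $5$.

We use the scaling of a cusp, cf. \cite{KP}. With $\mu=\epsilon\omega$, put
\[
u=\sqrt{\mu/\gamma}\,U,\quad v=\sqrt{\mu/\gamma}\,V/\omega,\quad Y=\mu Z/b,\quad \nu=\mu N,\quad s=\omega t .
\]
Let $\eta=q/(p\omega)$, which is a constant multiple of $\sqrt\epsilon$, and let $(U,V)=\sqrt E(\cos\theta,\sin\theta)$. From now on a prime denotes $d/ds$. On bounded sets,
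\begin{equation}\label{scaled}
\begin{aligned}
U'&=-V+(U^2-Z-N)U+O\big(\eta\sqrt E\,(E+|Z|)\big),\qquad V'=U,\\
Z'&=\eta\big(\beta U^2-Z+O(\eta(E+|Z|))\big),\qquad \beta=\frac{m_+b}{2q\gamma}=1.051 .
\end{aligned}
\end{equation}
To remove the oscillating terms, define
\begin{align*}
\ln\tilde E&=\ln E-E\big(\tfrac12\sin2\theta+\tfrac1{16}\sin4\theta\big)+\tfrac12(Z+N)\sin2\theta,\\
\tilde Z&=Z-\tfrac14\eta\beta E\sin2\theta .
\end{align*}
With $w=E+|Z|+N$, differentiation gives $\theta'=1+O(w)$ and
\begin{align*}
(\ln\tilde E)'&=\tfrac34E-Z-N+O(w(w+\eta)),\\
\tilde Z'/\eta&=\tfrac\beta2E-Z+O((w+\eta)(E+|Z|)).
\end{align*}
So we can fix a small $w_0$ such that, in the box $0\le\tilde E,\tilde Z\le w_0$ and for small $\eta$ and $N$,
\begin{equation}\label{ineq}
\begin{aligned}
\big|(\ln\tilde E)'-(0.75\tilde E-\tilde Z-N)\big|&\le0.01(\tilde E+\tilde Z+N),\\
\big|\tilde Z'/\eta-(0.525\tilde E-\tilde Z)\big|&\le0.01(\tilde E+\tilde Z).
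\end{aligned}
\end{equation}
An orbit can leave the box only through the face $\tilde E=w_0$. We call the set $\tilde Z=w_0$, $0<\tilde E\le\eta^3$ the \emph{entrance}.

\begin{lemma}\label{lbox}
Let $0<N\le\eta^3$, and let an orbit start at the entrance.
\begin{enumerate}
\item[(a)] Either $\tilde E<\eta^2$ for all $s\ge0$, or the orbit exits transversally through $\tilde E=w_0$, with $\tilde Z\le\sqrt\eta$. If it exits at time $s$, the increment of $\theta$ is $s(1+O(\eta^2))+O(1/\eta)$.
\item[(b)] If $\tilde E\le N$ at some moment, the orbit never exits.
\item[(c)] For every $K$ there is $K'$ such that, if initially $\tilde E\ge e^{-K/\eta}$ and $N\le e^{-K'/\eta}$, then the orbit exits before time $e^{K'/\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three facts follow from \eqref{ineq}:
\begin{itemize}
\item If $\tilde Z\ge0.6\tilde E$, then $\tilde Z'\le-0.09\eta\tilde Z$.
\item In the region $\mathcal K=\{\tilde Z\le0.6\tilde E,\ \tilde E\ge10N\}$ we have $\tilde E'\ge0.03\tilde E^2$. So $\mathcal K$ is invariant until the exit.
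\item If $\tilde E\le N$, then $\tilde E'<0$. This proves (b).
\end{itemize}

(a) When $\tilde E$ first reaches $\eta^2$, we have $\tilde E'\ge0$ and hence $\tilde Z\le0.8\eta^2$. Until $\tilde Z\le0.6\tilde E$, the variable $\tilde Z$ decays at a rate of at least $0.09\eta$, while $(\ln\tilde E)'=O(\eta^2)$. So the orbit enters $\mathcal K$ within time $O(1/\eta)$, with $\tilde E=\eta^2(1+O(\eta))$.

From then until the exit, $\int\tilde E\,ds=O(\ln(1/\eta))$. Thus $\tilde Z=O(\eta\ln(1/\eta))$ at the exit. Before the level $\eta^2$ is reached, $\tilde Z\le w_0e^{-0.99\eta s}+\eta^2$. Altogether $\int w\,ds=O(1/\eta+\eta^2s)$, which gives the increment of $\theta$.

(c) While $\tilde Z\ge0.6\tilde E$, we have $\int\tilde Z\,ds=O(1/\eta)$. So on this stage, for $s\le\eta^{-3}$, we have $\tilde E\ge e^{-K_1/\eta}$, with $K_1$ depending only on $K$. The stage therefore ends within time $O(\eta^{-2})$. If $10N\le e^{-K_1/\eta}$, the orbit is then in $\mathcal K$, and it exits within a further time $34e^{K_1/\eta}$.
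\end{proof}

\subsection{Return after a spike}

In the limit $\eta=Z=N=0$, system \eqref{scaled} becomes $U'=U^3-V$, $V'=U$. Here $E'=2U^4$, so by LaSalle's principle all orbits tend to the origin in backward time. An orbit through the segment $U=3$, $|V|\le1$ reaches the line $U=3$ there for the first time, and afterwards $U$ increases. It meets the curve $\tilde E=w_0$ exactly once. The segment therefore corresponds to an arc $\theta_1\le\theta\le\theta_2$ of this curve, of length less than $2\pi$.

A \emph{crossing} is a continuous path of initial points of \eqref{sys} with
\[
\tilde E=w_0,\qquad 0\le\tilde Z\le\sqrt\eta,\qquad \chi\le\epsilon,\qquad \theta\in[\theta_1,\theta_2],
\]
whose ends have $\theta=\theta_1$ and $\theta=\theta_2$.

\begin{lemma}\label{lret}
Let $0<N\le\eta^3$. On every orbit starting on a crossing, each element spikes once, within time $O(1)$. The orbit then reaches the entrance at a time $t=O(\ln(1/\epsilon))$, and the arrival point depends continuously on the initial point. At the entrance, $\tilde E\ge e^{-K/\eta}$ for the ends of the crossing, and $\tilde E\le e^{-c/\epsilon}$ for at least one of its points.
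\end{lemma}

\begin{proof}
\emph{Departure.} By continuous dependence, the orbits reach $U=3$ with $|V|\le1+o(1)$ and $Z=o(1)$. The two ends have $V=\pm1+o(1)$.

Fix a small $u_0$. While $u\le u_0$, $|V|\le2$ and $|Z|\le1$, the omitted terms in \eqref{red} are $O(u^4)$ and $O(u^5)$ respectively. Hence $U'\ge0.7U^3$ and $Z'=O(\eta U^2)$. So $V$ increases by at most $\int_3^\infty dU/(0.7U^2)<0.48$, and $Z$ changes by $O(\eta\ln(1/\eta))$. The assumed bounds therefore hold until $u=u_0$. At that moment
\begin{equation}\label{vsign}
\begin{gathered}
|v|\le K\epsilon^{3/4}\ \text{on the whole crossing},\\
v\ \text{has opposite signs and}\ |v|\ge c\,\epsilon^{3/4}\ \text{at its ends}.
\end{gathered}
\end{equation}
As $\chi=O(\epsilon)$, this also holds in the original coordinates.

\emph{The spike.} The orbit is now $o(1)$-close to the separatrix of Lemma~\ref{lfast}. In time $O(\epsilon)$ it reaches a small neighbourhood of the sink, and $v$ changes by $O(\epsilon)$. Since $\Pi$ is invariant, we can write
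\begin{equation}\label{lin}
\epsilon\dot u=-\mathcal D(t)u-\mathcal G(t)v,\qquad \dot v=u ,
\end{equation}
with bounded coefficients and $\mathcal D=D(x,y)+O(u^2+v^2+\nu)$. Near the sink $\mathcal D>2$. After a further time $\epsilon\ln(1/\epsilon)$ we have $u=O(\epsilon^{3/4})$, while $v$ has changed by $O(\epsilon)$. So \eqref{vsign} persists.

\emph{The relaxation loop.} As long as $u^2+v^2\le\epsilon$, the pair $(x,y)$ satisfies \eqref{plane} with an $O(\epsilon)$ perturbation of $H$. It therefore follows the singular orbit down to the section $Y=Y_0$ on the left branch, where $Y_0>0$ is small and fixed. This is the classical relaxation passage \cite{MR}. The perturbation does not affect it: outside any fixed strip $|H|\le\vartheta$ it does not change the sign of $\dot x$, and $|\dot x|\ge\vartheta/(2\epsilon)$ there.

The passage takes time $O(1)$. By Lemma~\ref{lleft}, $\mathcal D\ge D_0>0$ throughout, except for a time $O(\epsilon)$ during the jump. The slope $\varrho=u/v$ satisfies
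\[
\epsilon\dot\varrho=-\mathcal D\varrho-\mathcal G-\epsilon\varrho^2 .
\]
Hence, for each large fixed $M$ and small $\epsilon$, the sector $|u|\le M|v|$ is invariant where $\mathcal D\ge D_0$. During the jump, a bounded slope stays bounded.

Thus, on a solution starting in such a sector, $v$ keeps its sign and changes by a bounded factor. Such solutions span the solution space of the linear system \eqref{lin}, so every solution grows by at most a bounded factor. This justifies the assumption $u^2+v^2\le\epsilon$. It also shows that at $Y=Y_0$ we have $|u|+|v|=O(\epsilon^{3/4})$, that \eqref{vsign} holds, and that the ends have bounded slope.

By continuity, some orbit of the crossing has $v=0$ at $Y=Y_0$. This orbit was outside the sector throughout its descent along the left branch, which lasts a time at least $c$. There $\epsilon\,d|u|/dt\le-D_0|u|/2$. So it arrives with $|u|+|v|\le e^{-c/\epsilon}$.

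\emph{Approach to $O$.} Now $\chi$ is exponentially small, so these bounds pass to the projected orbits. Write the second equation of \eqref{red} in the form \eqref{lin}. Let $\Lambda$ be a large constant. For $\Lambda\sqrt\epsilon\le Y\le Y_0$ and $u^2+v^2\le\epsilon$, the ratios $\mathcal D/(bY)$, $\mathcal G/G$ and $-p\dot Y/(qY)$ lie in $[0.9,1.1]$. The quantity $\varrho_1=-Yu/v$ satisfies
\[
\epsilon\dot\varrho_1=Y\Big(\mathcal G-\varrho_1\frac{\mathcal D}{Y}+\frac{\epsilon\varrho_1^2}{Y^2}+\frac{\epsilon\varrho_1\dot Y}{Y^2}\Big).
\]
So the interval $G/(2b)\le\varrho_1\le2G/b$ is invariant, and a solution with bounded initial slope enters it in time $O(\epsilon)$.

Since $\dot v=-\varrho_1v/Y$, on such a solution $|u|+|v|$ is multiplied by a factor between $ce^{-K/Y}$ and $Ke^{-c/Y}$. By linearity the upper bound holds for all solutions, which again justifies $u^2+v^2\le\epsilon$. Therefore, at $Y=\Lambda\sqrt\epsilon$:
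\begin{itemize}
\item $E\le e^{-c/\eta}$ on all orbits;
\item $E\ge e^{-K/\eta}$ at the ends;
\item $E\le e^{-c/\epsilon}$ on the orbit selected above.
\end{itemize}
Finally, $\tilde Z$ decreases to $w_0$ in a time $s=O(1/\eta)$. On this stage \eqref{scaled} gives $-K\le(\ln E)'\le2E+O(\eta)$, so the three bounds persist with new constants. Also $E>0$, because $\Pi$ is invariant. All the sections used are crossed transversally, which gives continuity.
\end{proof}

\subsection{Orbits with prescribed interspike intervals}

\begin{proof}[Proof of Theorem~\ref{t3}]
We stretch paths, as in the theory of topological horseshoes \cite{KY}. Take $c$ and $K$ from Lemma~\ref{lret}, and the corresponding $K'$ from Lemma~\ref{lbox}. Choose $c_1$ small and $c_2$ large, so that \eqref{window} implies
\[
e^{-c/\epsilon}\le N\le e^{-K'/\eta}.
\]

Consider a crossing. Let $\tau$ be the time $t$ from one of its points to the next exit from the box. By Lemmas~\ref{lbox} and \ref{lret}, at an end of the crossing $\tau<e^{c_2/\sqrt\epsilon}$, after increasing $c_2$ if necessary. At some other point there is no exit at all.

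Take the maximal half-open interval of the path that starts at this end and on which the exit occurs. On it $\tau$ is continuous. Moreover, $\tau$ tends to infinity at the open end, because the limiting orbit keeps $\tilde E<\eta^2$ forever. So for any $T\ge e^{c_2/\sqrt\epsilon}$ there is a closed subinterval on which $\tau$ stays in $[T,(1+\sqrt\epsilon/2)T]$ and takes both extreme values.

Before the entrance, the vector $(u,v)$ rotates by $O(\epsilon^{-1}\ln(1/\epsilon))$, by \eqref{lin}. Together with Lemma~\ref{lbox}(a), this shows that a continuous lift of the exit angle equals
\[
\omega\tau\,(1+O(\epsilon))+O(\epsilon^{-1}\ln(1/\epsilon)).
\]
Over the subinterval it therefore changes by more than $4\pi$. Hence, on a smaller closed subinterval, the exit angle runs through $[\theta_1,\theta_2]$ modulo $2\pi$ from one end to the other. At the exit $\tilde Z\le\sqrt\eta$ and $\chi\le\epsilon$. So the image of this subinterval is again a crossing.

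Repeat this with $T=T_1,T_2,\ldots$. We obtain nested compact intervals in the initial crossing, and we take a point of their intersection. Its orbit is bounded, and its return times lie in $[T_n,(1+\sqrt\epsilon/2)T_n]$. By Lemma~\ref{lret}, its interspike intervals differ from these times by $O(1)$, which is less than $\sqrt\epsilon\,T_n/2$.

By Lemma~\ref{lbox}(b), $\tilde E>N$ whenever the orbit is in the box. Outside the box the orbit is at a distance at least $c\,\epsilon^{3/4}$ from $O$. This gives the last claim.
\end{proof}

These regimes are chaotic. Fix an admissible $T$ and take sequences with values in $\{T,3T\}$. Two of the resulting orbits that stay within distance $0.1$ of each other for a time $4nT$ have overlapping spikes, and so share their first $n$ symbols. The flow on the closure of these orbits thus has topological entropy at least $\ln2/(4T)$.

\section{Conclusion}

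We have shown that the ensemble of \cite{KKL} has no Shilnikov loop, because the stable manifold of its saddle-focus lies in the synchronization plane. The critical electrical coupling is an Andronov-Hopf threshold. The memristor shifts it through $\kappa=k_1+k_2C^2$ and changes its type at $k_2=k_2^*$. In the subcritical case, passages near the equilibrium have uniformly bounded duration up to the threshold. Arbitrarily long interspike intervals do occur just beyond it, in any prescribed order, on orbits that stay away from the equilibrium.

Theorems~\ref{t1} and \ref{t2} include the value $\epsilon=0.01$ used in \cite{KKL}. Theorem~\ref{t3} is proved only for sufficiently small $\epsilon$, and it does not assert that the chaotic set is attracting. Also, Theorem~\ref{t2} does not rule out long pauses near some other subthreshold invariant set. Extending Theorem~\ref{t3} to $\epsilon=0.01$, and describing the orbits that are typical in the window \eqref{window}, are natural next steps.

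\end{document}
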